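\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{assumption}{Assumption}
\newtheorem*{example}{Example}

\newcommand{\E}{\mathbb{E}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\bh}{\mathbf{h}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\bJ}{\mathbf{J}}
\newcommand{\eps}{\varepsilon}
\newcommand{\MP}{\mathrm{MP}}
\newcommand{\sprod}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}

\begin{document}
\title[Extreme singular values of neural network Jacobians]{Extreme singular values and outliers for the Jacobians of sparse random neural networks}
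\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the limits of the largest singular values of the input-output Jacobian of a wide random neural network, for any fixed depth and any piecewise smooth Lipschitz activations.

Mu\c{c}a Cirone, Hamdan and Salvi computed the limiting spectral moments of this matrix for polynomial activations and sparse weights. We first extend their theorem to general activations. We then show that the operator norm need not converge to the edge of the limiting distribution. The dependence between weights and activations creates outliers, which we count and locate by a scalar recursion over the layers. This holds at width $N$ for dense weights with four moments, and for sparse weights with $\gg\log N$ non-zero entries per row. The order $\log N$ is optimal.

As an application, we find that at critical initialisations of depth $L$, outside a degenerate case which includes ReLU without biases, the $j$-th singular value grows like $L/(2j-1)$, whereas free probability predicts $\sqrt L$.
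\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Random Jacobians and the freeness heuristic}
The input-output Jacobian of a feed-forward network is a product of weight matrices and diagonal matrices, and the latter are functions of the former. Pennington, Schoenholz and Ganguli \cite{PSG17,PSG18} computed its limiting singular value distribution by treating the factors as free, and used the right edge of this distribution as a proxy for the largest singular value. The first step was justified by Pastur \cite{Pastur} and Yang \cite{Yang} for Gaussian weights, by Collins and Hayase \cite{CH} for orthogonal weights, and by Pastur and Slavin \cite{PS} for i.i.d.\ weights. Mu\c{c}a Cirone, Hamdan and Salvi \cite{MHS} obtained all the limiting moments by a genus expansion, which applies to sparse weights but requires polynomial activations.

Limiting moments do not detect a bounded number of singular values, so these results leave the second step open. It is nevertheless the largest singular value that bounds how much the network can amplify a small perturbation or a gradient. In this paper we compute its limit. The edge turns out to be the right answer for some activations, and to be wrong by a factor that diverges with the depth for others.

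\subsection{Main results}
Fix a depth $L$. Given a deterministic input $\bx_0\in\bR^N$, set
\[
\bh_\ell=W_\ell\bx_{\ell-1}+\bb_\ell,\qquad \bx_\ell=\varphi_\ell(\bh_\ell),\qquad D_\ell=\mathrm{diag}(\varphi_\ell'(\bh_\ell)),
\]
and let
\[
\bJ_\ell=D_\ell W_\ell\cdots D_1W_1,\qquad \Sigma_\ell=\bJ_\ell\bJ_\ell^\top,\qquad \Sigma_0=I.
\]
The following is assumed throughout.
\begin{itemize}
\item All weights and biases are independent. The entries of $W_\ell\in\bR^{N\times N}$ are copies of a centred variable $\xi=\xi_N$ of variance $1/N$. Those of $\bb_\ell$ are copies of a fixed sub-Gaussian variable $b_\ell$, which may be zero.
\item Each $\varphi_\ell$ is continuous, non-constant and piecewise $C^1$, with polynomially bounded derivative. At its finitely many kinks, $\varphi_\ell'$ denotes a one-sided derivative.
\item $|\bx_0|^2/N\to q_0>0$.
\end{itemize}
Our main example is the \emph{sparse model}
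\begin{equation}\label{eq:sparse}
\xi=XB/\sqrt{Np_N},
\end{equation}
where $X$ is a fixed centred variable of variance one and $B$ is an independent Bernoulli variable of parameter $p_N$.

Let $Z$ be a standard Gaussian independent of the $b_\ell$, and define the scalars
\begin{gather*}
h_\ell=\sqrt{q_{\ell-1}}\,Z+b_\ell,\qquad q_\ell=\E\varphi_\ell(h_\ell)^2,\\
\psi_\ell=\varphi_\ell(h_\ell)/\sqrt{q_\ell},\qquad d_\ell=\varphi_\ell'(h_\ell),\qquad a_\ell=d_\ell^2 .
\end{gather*}
Since $h_\ell$ has a positive density, $q_\ell>0$ and $\E a_\ell>0$. Write $\mu_\ell$ for the law of $a_\ell$. Let $s_\ell(t)$ be the compositional inverse of the formal series $s\mapsto\sum_{k\ge1}\E[a_\ell^k]s^k$, and put
\[
\kappa_\ell(t)=\frac{t}{s_\ell(t)},\qquad z_L(t)=\frac{1+t}{t}\prod_{\ell=1}^L\kappa_\ell(t).
\]
We begin with the bulk of the spectrum. Below, $\MP$ is the Marchenko--Pastur law of ratio one and $\boxtimes$ is free multiplicative convolution.

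\begin{theorem}[Moments for general activations]\label{thm:moments}
Suppose that, for every $k\ge3$, $N\E|\xi|^k\to0$ and $\sup_N\frac1N\sum_j|[\bx_0]_j|^k<\infty$. Then the empirical spectral distribution of $\Sigma_L$ converges weakly in probability to $\rho_L=\mu_1\boxtimes\cdots\boxtimes\mu_L\boxtimes\MP^{\boxtimes L}$. Moreover, for every $k\geq 1$, in probability,
\begin{equation}\label{eq:moments}
\frac1N\Tr\Sigma_L^k\longrightarrow m_{k,L}:=\int\lambda^k\,\mathrm d\rho_L=\frac1k\,[t^{k-1}]\big(t\,z_L(t)\big)^k .
\end{equation}
\end{theorem}
\begin{proof}See Section \ref{sec:moments}.\end{proof}

The hypothesis on $\xi$ holds in \eqref{eq:sparse} when $X$ has all moments and $Np_N\to\infty$. Thus \cite[Theorem 3]{MHS} remains true for non-polynomial activations, with biases, and without symmetry of the weights. The first two extensions were proposed in \cite[Section 1.4]{MHS}. For ReLU with symmetric biases, $\kappa_\ell(t)=(1+2t)/2$ and
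\[
m_{k,L}=\frac{2^{-kL}}{k}\sum_{j=0}^{k-1}2^j\binom{kL}{j}\binom{k}{j+1},
\]
which for $k\le4$ gives the values tested numerically there. Some condition on the input is needed: for $\bx_0=\sqrt N\mathbf e_1$, sign weights and no bias, all entries of $\bh_1$ equal $\pm1$. (In \cite[Section 6]{MHS} the entries of the input are bounded.)

\bigskip

Our main result concerns individual singular values. Suppose that the $\varphi_\ell$ are Lipschitz, and let
\[
\bar a_\ell=\sup(\varphi_\ell')^2=\max\operatorname{supp}\mu_\ell,\qquad \bar t_L=\min_{\ell\le L}\ \sup_{0<s<1/\bar a_\ell}\E\frac{a_\ell s}{1-a_\ell s}\in(0,\infty].
\]
For $0\le t<\bar t_L$, the equation $\E[a_\ell s/(1-a_\ell s)]=t$ has a unique solution $s=s_\ell(t)$ in $[0,1/\bar a_\ell)$, which is analytic in $t$. With this value of $s$, we have $\kappa_\ell=\E[a_\ell/(1-a_\ell s)]$, and we set
\begin{equation}\label{eq:abc}
\alpha_\ell=\E\frac{\psi_\ell^2a_\ell s}{1-a_\ell s},\qquad
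\beta_\ell=\frac1{\kappa_\ell}\Big(\E\frac{\psi_\ell d_\ell Z}{1-a_\ell s}\Big)^2,\qquad
\gamma_\ell=\frac1{\kappa_\ell}\E\frac{a_\ell(Z^2-1)}{1-a_\ell s}.
\end{equation}
These functions of $t$ define a recursion and a counting function:
\begin{gather}
\tau_0=t,\qquad \tau_\ell=\alpha_\ell+\frac{\beta_\ell\tau_{\ell-1}}{1-\gamma_\ell\tau_{\ell-1}},\label{eq:recursion}\\
n_L(t)=\sum_{\ell=1}^L\sgn(\gamma_\ell)\,\mathbf 1(\gamma_\ell\tau_{\ell-1}>1).\nonumber
\end{gather}
Let $E_L=\inf_{0<t<\bar t_L}z_L(t)$. For $z>E_L$, let $t_L(z)$ be the smallest positive solution of $z_L(t)=z$. We call $z$ \emph{regular} (at depth $L$) if none of the denominators $1-\gamma_\ell\tau_{\ell-1}$, $\ell\le L$, vanishes at $t=t_L(z)$. The other points form a discrete subset of $(E_L,\infty)$.

\begin{theorem}[Extreme singular values of the Jacobian]\label{thm:main}
Suppose that the $\varphi_\ell$ are Lipschitz and that $\sup_N\frac1N\sum_j\exp(c[\bx_0]_j^2)<\infty$ for some $c>0$. Suppose also that the weights follow \eqref{eq:sparse}, where either
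\begin{enumerate}
\item[(a)] $X$ is sub-Gaussian and $Np_N/\log N\to\infty$, or
\item[(b)] $\E X^4<\infty$ and $p_N=1$.
\end{enumerate}
Then $E_L=\max\operatorname{supp}\rho_L$. For every regular $z>E_L$, with probability tending to one, $\Sigma_L$ has exactly $n_L(t_L(z))$ eigenvalues larger than $z$. Consequently, for each fixed $j$, the $j$-th largest eigenvalue of $\Sigma_L$ converges in probability to
\[
\lambda_{j,L}=\sup\Big(\{E_L\}\cup\{z>E_L \text{ regular}:\ n_L(t_L(z))\ge j\}\Big).
\]
In particular $\|\bJ_L\|^2\to\lambda_{1,L}$, and at most $L$ of the $\lambda_{j,L}$ exceed $E_L$.
\end{theorem}
\begin{proof}
Section \ref{sec:extreme} proves this for all weights satisfying Assumption \ref{ass:weights} below, and Section \ref{sec:admissible} reduces (a) and (b) to that case.
\end{proof}

The coefficient $\gamma_\ell$ measures the dependence between $D_\ell$ and $W_\ell$, and would vanish if $a_\ell$ were independent of $Z$. Its sign is easy to find for several common activations.

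\begin{corollary}[Activations without outliers]\label{cor:none}
In the setting of Theorem \ref{thm:main}, suppose that each layer is of one of the following types:
\begin{enumerate}
\item[(i)] $\varphi_\ell$ is linear on each half-line (ReLU, leaky ReLU) and $b_\ell$ is symmetric;
\item[(ii)] $|\varphi_\ell'(y)|$ is a non-increasing function of $|y|$ away from the kinks (tanh, hard tanh, erf, sigmoid) and $b_\ell$ is a centred Gaussian or zero.
\end{enumerate}
Then $\|\bJ_L\|^2\to E_L$ in probability.
\end{corollary}

We know of two earlier results on the limit of $\|\bJ_L\|$, both for ReLU. Berlyand, Sarapin, Shmalo, Slavin and Sodin \cite[Section 3]{BSSSS} prove convergence of the norm for Gaussian weights and biases, allowing unequal widths. Dadoun, Hayou, Salam, Seddik and Youssef \cite{DHSSY} use the universality principle of \cite{BvH} to treat pruned Gaussian weights with $Np_N\gg\log^9N$, in a model where the $D_\ell$ are Bernoulli matrices independent of the weights. For ReLU and symmetric weights such a replacement is supported by a sign symmetry, see Hanin and Nica \cite{HN}. Theorem \ref{thm:main} shows that in general it changes the answer.

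For $L=1$ and Gaussian weights, $\bJ_1^\top\bJ_1$ is the matrix used for spectral initialisation in phase retrieval, and its outlier was found by Lu and Li \cite{LL} and Mondelli and Montanari \cite{MM}. Zhang, Ji, Venkataramanan and Mondelli \cite{ZJVM} extended this to correlated Gaussian designs whose covariance has no outliers of its own. To our knowledge, Theorem \ref{thm:main} is new for deep networks even when the weights are Gaussian.

\bigskip

The authors of \cite{DHSSY} expected the true sparsity threshold to lie below $\log^9N$. The next result shows that the order in (a) cannot be improved, whatever the activations and the depth.

\begin{theorem}[Divergence below logarithmic sparsity]\label{thm:sharp}
In the setting of Theorem \ref{thm:moments}, let the weights follow \eqref{eq:sparse} with $Np_N\to\infty$ and $Np_N=o(\log N)$. Then $\|\bJ_L\|\to\infty$ in probability.
\end{theorem}
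\begin{proof}See Section \ref{sec:sharp}.\end{proof}

For a single sparse Wigner matrix, the transition at this scale is described by Tikhomirov and Youssef \cite{TY}. The exponent $4$ in (b) is also optimal, as the largest entry of a single linear layer shows.

\bigskip

Finally, we study the effect of depth. Suppose that all layers have the same activation and bias law, and that $q_1=q_0$, so that the index $\ell$ can be dropped. Following \cite[Chapter 5]{RYH}, the network is \emph{critical} if both of its susceptibilities equal one:
\[
\chi_\perp:=\E d^2=1,\qquad \chi_\parallel:=\E[\psi dZ]=1 .
\]

\begin{theorem}[Outliers of critical networks]\label{thm:critical}
Consider a critical network with Lipschitz activation, and let $\Lambda=\E[\psi^2d^2]$ and $\Gamma=\E(dZ-\psi)^2$. If $\Gamma>0$, then for each fixed $j$, as $L\to\infty$,
\[
\lambda_{j,L}\sim\frac{4\Lambda\Gamma}{\pi^2(2j-1)^2}\,L^2,\qquad\text{whereas}\qquad E_L\sim e\,\E[d^4]\,L .
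\]
\end{theorem}
\begin{proof}See Section \ref{sec:critical}.\end{proof}

Without biases, $\Gamma=0$ means $y\varphi'(y)=\varphi(y)$ almost everywhere, which is case (i) of Corollary \ref{cor:none}. With non-degenerate Gaussian biases, $\Gamma$ is always positive, because $Z$ is non-degenerate given $h$. The theorem therefore covers the critical GELU and SWISH initialisations of \cite{RYH}, and we give an elementary example in Section \ref{sec:critical}. For such networks the number of outliers is unbounded in $L$, and $\sqrt{E_L}$ underestimates the norm by a factor of order $\sqrt L$.

\subsection{Overview of the method}

\subsubsection{One distinguished direction per layer}
Given the earlier layers, $\Sigma_\ell$ has the same eigenvalues as
\[
\Sigma_{\ell-1}^{1/2}\Big(\sum_i [D_\ell]_{ii}^2\,w_iw_i^\top\Big)\Sigma_{\ell-1}^{1/2},
\]
where the $w_i$ are the rows of $W_\ell$. The coefficient $[D_\ell]_{ii}$ depends on $w_i$ only through $\sprod{w_i}{\bx_{\ell-1}}$. This adds a rank-one term to the deterministic equivalent of the resolvent, which may create or destroy one outlier. Whether it does depends on the spectral measure of $\Sigma_{\ell-1}$ in the direction $\bx_{\ell-1}$. We carry a transform of this measure through the induction, and this is the quantity $\tau_{\ell-1}$.

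\subsubsection{Excluding other outliers}
A deterministic equivalent produces outliers but cannot rule out further ones. For this we prove a matrix inequality, Proposition \ref{prop:key}, which allows arbitrary dependence between a row and its coefficient. We add the rows one at a time and use two potentials. The trace of the inverse, as in the barrier method of Batson, Spielman and Srivastava \cite{BSS} and its random versions \cite{SV,CT}, shows that the inequality fails in $o(N/\log N)$ directions at most. A row has squared length $o(1/\log N)$ on average in so small a subspace. This offsets the factor $\log N$ usually lost in the exponential trace method of Ahlswede and Winter \cite{AW}, which then handles the remaining directions.

\subsection{Limitations}
The widths are equal, and the depth is fixed as $N\to\infty$. In particular, Theorem \ref{thm:critical} concerns iterated limits. We do not treat the window $Np_N\asymp\log N$, nor eigenvalues in gaps of $\rho_L$ below $E_L$.

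\subsection{Notation and conventions}\label{sec:notation}
We write $|\cdot|$ for the Euclidean norm, $\|\cdot\|$ for the operator norm, $\preceq$ for the order on symmetric matrices, and $\tr=\frac1N\Tr$. Scalars are identified with multiples of $I$. ESD stands for empirical spectral distribution, and w.h.p.\ means with probability tending to one. Constants $c,C>0$ do not depend on $N$. For a law $\rho$ on $[0,\infty)$, let $T_\rho(z)=\sum_{k\ge1}z^{-k}\int\lambda^k\,\mathrm d\rho$.

For symmetric $A,A'$ we use the following standard facts: the map $A\mapsto\Tr f(A)$ is monotone when $f$ is; the Golden--Thompson inequality $\Tr e^{A+A'}\le\Tr(e^Ae^{A'})$; Klein's inequality $\Tr f(A+A')\ge\Tr f(A)+\Tr(f'(A)A')$ for convex $f$ with subderivative $f'$; and the rank inequality $|\tr f(A)-\tr f(A')|\le\|f\|_{\mathrm{TV}}\operatorname{rank}(A-A')/N$.

When we \emph{condition on the earlier layers}, we treat them as deterministic sequences having the properties already shown to hold in probability. This is justified by passing to subsequences along which those properties hold almost surely, and applying dominated convergence to the conditional probabilities.

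\section{Estimates for a single row}\label{sec:row}

Let $w\in\bR^N$ have i.i.d.\ entries distributed as $\xi$, and put $\delta_N=N\E\xi^4\ge1/N$. Expanding the powers gives, for deterministic complex $A$ and $e$,
\begin{equation}\label{eq:var}
\E|w^\top Aw-\tr A|^2\le2\delta_N\tr AA^*,\qquad \E|w^\top e|^4\le 3\delta_N|e|^4/N .
\end{equation}
The rest of this section uses the following condition.

\begin{assumption}\label{ass:weights}
There is $\theta=\theta_N$ with $\theta/\log N\to\infty$ and $N\E[\xi^2e^{\theta\xi^2}]\le2$.
\end{assumption}

It implies $\delta_N\le1/\theta$, hence $\theta\le N$. It also implies $N\E|\xi|^k\to0$ for all $k\ge3$.

\begin{lemma}\label{lem:mgf}
Under Assumption \ref{ass:weights}, for any sequence $A\succeq0$ with $\|A\|=o(\theta)$,
\begin{gather*}
\E e^{w^\top Aw}\le e^{(1+o(1))\tr A},\\
N\E\big[e^{w^\top Aw}ww^\top\big]\preceq(1+o(1)+C\tr A)\,e^{(1+o(1))\tr A}.
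\end{gather*}
\end{lemma}
\begin{proof}
Fix $\eps\in(0,\frac12]$. Let $\nu=1/(\eps\theta)$ and $M(y)=\E e^{y\xi}\ge1$. We have $|y\xi|\le\eps\theta\xi^2+\nu y^2/4$, so Jensen's inequality for the probability measure $N\xi^2\,\mathrm d\bP$ gives $M''(y)\le 2^\eps N^{-1}e^{\nu y^2/4}$. Integrating, and using $xe^{x/2}\le e^x-1$ for $x\ge0$, we get $|M'(y)|\le2^\eps N^{-1}|y|e^{\nu y^2/4}$ and
\begin{equation}\label{eq:M}
M(y)\le1+\frac{2^\eps y^2}{2N}e^{\nu y^2/4}\le1+\frac{2^\eps}{N\nu}\big(e^{\nu y^2/2}-1\big)=\E e^{Vy^2/2}.
\end{equation}
Here $V=\nu$ with probability $2^\eps/(N\nu)\le1$, and $V=0$ otherwise.

Let $g\sim\mathcal N(0,2A)$ be independent of $w$, so that $e^{w^\top Aw}=\E_ge^{\sprod gw}$. For $r\in\{1,2\}$, let $\mathbf V$ be a diagonal matrix whose entries are independent sums of $r$ independent copies of $V$. Since $\nu\|A\|\to0$,
\begin{align*}
\E\prod_jM(g_j)^r&\le\E\det\big(I-2A^{1/2}\mathbf VA^{1/2}\big)^{-1/2}\\
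&\le\E\exp\Big((1+o(1))\sum_j\mathbf V_{jj}A_{jj}\Big)\le\exp\big((2^\eps+o(1))\,r\tr A\big).
\end{align*}
As $\eps$ is arbitrary, the case $r=1$ is the first claim.

The coordinates of $w$ stay independent under the tilt $e^{\sprod gw}$. Hence, for a unit vector $v$,
\[
\E_w\big[\sprod wv^2e^{\sprod gw}\big]\le\Big(\sum_jv_j^2M''(g_j)+\sum_jM'(g_j)^2\Big)\prod_jM(g_j).
\]
The variance of $g_j$ is $2A_{jj}=o(1/\nu)$, so the bracket has $L^2$ norm at most $(2^\eps+o(1)+C\tr A)/N$. The second claim follows from the Cauchy--Schwarz inequality and the case $r=2$.
\end{proof}

\begin{corollary}\label{cor:conc}
Under Assumption \ref{ass:weights}, for fixed $C,\eps,k>0$ and uniformly over complex matrices with $\|A\|\le C$, we have $\bP(|w^\top Aw-\tr A|>\eps)=\mathcal O(N^{-k})$.
\end{corollary}
\begin{proof}
We may take $A$ real symmetric and consider only the upper tail. Write
\[
w^\top Aw-\tr A=\big(w^\top(A+C)w-\tr(A+C)\big)+C(1-|w|^2).
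\]
For the first term, apply Markov's inequality and Lemma \ref{lem:mgf} to $\omega(A+C)$, where $\log N\ll\omega\ll\theta$. For the second, $e^{-x}\le1-x+x^2/2$ gives $\E e^{-y|w|^2}\le e^{-y+y^2\delta_N/2}$ for $y>0$, so that $\bP(|w|^2<1-\eps)\le e^{-\eps^2\theta/2}$.
\end{proof}

The next lemma is the source of the outliers.

\begin{lemma}\label{lem:direction}
Under Assumption \ref{ass:weights}, let $u\in\bR^N$ be deterministic with
\begin{equation}\label{eq:u}
|u|\to1,\qquad N\|u\|_\infty^2=\mathcal O(\log N).
\end{equation}
Fix $q>0$, an independent variable $b$, and a bounded, almost everywhere continuous $f:\bR\to\bC$. Put $h=\sqrt qZ+b$ and $F=f(\sqrt{qN}\sprod wu+b)$. Then $\E F\to\E f(h)$ and, with errors measured in norm,
\begin{gather*}
\sqrt N\,\E[Fw]=\E[f(h)Z]\,u+o(1),\\
N\E[Fww^\top]=\E[f(h)]\,I+\E[f(h)(Z^2-1)]\,uu^\top+o(1).
\end{gather*}
\end{lemma}
\begin{proof}
We may take $f$ real and, by dominated convergence, $b$ constant. It is enough to test against a sequence of unit vectors $v$, and we may assume that $\sprod uv$ has a limit $\varrho$. Let $Z'$ be a standard Gaussian, jointly Gaussian with $Z$ and with correlation $\varrho$.

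The function $\chi(y)=\E e^{iy\xi}$ satisfies $|N\chi''(y)+1|\le|y|\sqrt{\delta_N}$ and $|\chi'(y)|\le|y|/N$. Hence $(\log\chi)''(y)=-(1+o(1))/N$ uniformly for $y=\mathcal O(\sqrt{\log N})$, and integration gives the corresponding estimates for $(\log\chi)'$ and $\log\chi$. Now differentiate $\E e^{i\sprod yw}=\exp\sum_j\log\chi(y_j)$ in the direction $v$ at the point $y=\omega\sqrt Nu$, where $\omega\in\bR$ is fixed. This yields
\[
\E\big[P(\sqrt N\sprod wv)\,e^{i\omega\sqrt N\sprod wu}\big]\longrightarrow\E\big[P(Z')e^{i\omega Z}\big]
\]
for every polynomial $P$ of degree at most two. If $P\ge0$, both sides are Fourier transforms of finite positive measures, and the limiting measure has a density. L\'evy's theorem then gives $\E[P(\sqrt N\sprod wv)F]\to\E[P(Z')f(h)]$. Take $P(y)=1$, $y^2$ and $(1+y)^2$, and use $\E[Z'\,|\,Z]=\varrho Z$ and $\E[Z'^2\,|\,Z]=1+\varrho^2(Z^2-1)$.
\end{proof}

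\section{An upper bound for weighted sample covariance matrices}\label{sec:key}

In this section and the next, subscripts refer to rows rather than layers. Let $(a_i,w_i)_{i\le N}$ be i.i.d.\ pairs, where $w_i$ is distributed as $w$ and $0\le a_i\le\bar a$ for a constant $\bar a$. The dependence between $a_i$ and $w_i$ is arbitrary.

\begin{proposition}\label{prop:key}
Under Assumption \ref{ass:weights}, fix $s\in(0,1/\bar a)$ and $\eps>0$. Put
\[
\tilde a_i=\frac{a_i}{1-a_is},\qquad K=N\E[\tilde a_1w_1w_1^\top].
\]
If $Q=Q_N\succ0$ is deterministic and $\tr Q^{-1}\le s-3\eps$, then w.h.p.
\[
\sum_{i=1}^Na_iw_iw_i^\top\preceq Q+K+3\eps .
\]
\end{proposition}

Note that $\tilde a_i\le C$, and hence $\|K\|\le C$. Let $K'=K+\eps$ and define
\[
U_0=Q,\qquad V_k=U_{k-1}+K'/N,\qquad U_k=V_k-a_kw_kw_k^\top .
\]
We must show that $U_N\succeq-2\eps$ w.h.p. Write $\E_k$ for the expectation given the first $k$ pairs. Since $\theta\gg\log N$, we can choose sequences $r$ and $\omega$ with
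\begin{equation}\label{eq:scales}
N/\theta+\sqrt N\ll r,\qquad \log N\ll\omega\ll N/r .
\end{equation}
In particular $\omega\ll\theta$. Let $\mathcal A_k$ be the event that $V_k$ differs by a matrix of rank at most $r$ from some $\tilde V\succ0$ with $\tr\tilde V^{-1}\le s-2\eps$. It depends only on the first $k-1$ pairs.

\subsection{All but a few directions}

\begin{lemma}\label{lem:stage1}
W.h.p., all the events $\mathcal A_1,\dots,\mathcal A_N$ hold.
\end{lemma}
\begin{proof}
We run the same process but skip some rows. Let $\tilde U_0=Q$, $\tilde V_k=\tilde U_{k-1}+K'/N$ and $R_k=\tilde V_k^{-1}$. Row $k$ is \emph{accepted} if
\[
w_k^\top R_kw_k\le s\qquad\text{and}\qquad w_k^\top R_k^2w_k\le\sqrt N .
\]
Set $\tilde U_k=\tilde V_k-a_kw_kw_k^\top$ in that case, and $\tilde U_k=\tilde V_k$ otherwise. Since $\bar as<1$, all these matrices are positive definite. By the Sherman--Morrison formula, the increment $I_k=\tr\tilde U_k^{-1}-\tr R_k$ satisfies
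\[
0\le I_k\le\frac{\tilde a_k}N\min\big(w_k^\top R_k^2w_k,\sqrt N\big),\qquad \E_{k-1}I_k\le\frac1N\tr(R_k^2K).
\]
By convexity, $\tr\tilde U_{k-1}^{-1}\ge\tr R_k+\frac1N\tr(R_k^2K')$. In terms of the martingale $\mathcal M_k=\sum_{i\le k}(I_i-\E_{i-1}I_i)$, we obtain
\[
\tr\tilde U_k^{-1}+\frac\eps N\sum_{i\le k}\tr R_i^2\le s-3\eps+\mathcal M_k .
\]
Taking expectations gives $\sum_k\E\tr R_k^2\le CN$. Therefore
\[
\E\mathcal M_N^2\le CN^{-1/2}\sum_k\E I_k\le CN^{-1/2}.
\]
By Doob's inequality, w.h.p.\ $\tr R_k\le\tr\tilde U_{k-1}^{-1}\le s-2\eps$ for all $k$.

When $\tr R_k\le s-2\eps$, \eqref{eq:var} and Markov's inequality bound the conditional probability of rejecting row $k$ by $C(\theta^{-1}+N^{-1/2})\tr R_k^2$. The expected number of such rejections is thus $\mathcal O(N/\theta+\sqrt N)=o(r)$. The rank of $V_k-\tilde V_k$ is at most the number of rejections, and the lemma follows.
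\end{proof}

\subsection{The remaining directions}

\begin{proof}[Proof of Proposition \ref{prop:key}]
Let $f(y)=(e^{\omega y}-1)_+$, which is convex and non-decreasing, and let $\Psi(U)=\Tr f(-U-\eps)$. Then $\Psi(U_0)=0$.

Fix $k$, work on $\mathcal A_k$, and drop the index $k$ from $V_k,a_k,\tilde a_k,w_k$. Let $P$ be the spectral projection of $V$ on $(-\infty,0)$, which has rank at most $r$, and let $P^\perp=I-P$. Define
\[
R=(V_++\eps)^{-1}P^\perp,\qquad Y=(-V-\eps)_+,\qquad F=Pe^{\omega Y}P .
\]
We have $\|R\|\le1/\eps$. The rank inequality for $y\mapsto(y_++\eps)^{-1}$ gives $\tr R\le s-2\eps+r/(\eps N)$, which is at most $s-\eps$ for large $N$. By Corollary \ref{cor:conc}, the event $\mathcal B_k=\{w^\top Rw\le s\}$ fails with conditional probability $\mathcal O(N^{-2})$.

On $\mathcal B_k$ we have $P^\perp ww^\top P^\perp\preceq s(V+\eps)P^\perp$. The scalar inequality $a(x+y)^2\le\tilde ax^2+y^2/s$ gives
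\[
aww^\top\preceq\tilde aPww^\top P+s^{-1}P^\perp ww^\top P^\perp .
\]
Combining the two,
\[
-U_k-\eps\preceq-(V+\eps)P+\tilde aPww^\top P\preceq Y+\tilde aPww^\top P .
\]
The right-hand side is positive semidefinite, so $f$ acts on it as $e^{\omega y}-1$. The Golden--Thompson inequality and the bound $e^{yy^\top}\preceq I+e^{|y|^2}yy^\top$ now show that, on $\mathcal B_k$,
\[
\Psi(U_k)\le\Psi(V)+\omega\,\tilde a\,e^{C\omega|Pw|^2}\,w^\top Fw .
\]
By \eqref{eq:scales}, the matrix $A=C\omega P$ has $\|A\|=o(\theta)$ and $\tr A=o(1)$. Lemma \ref{lem:mgf} therefore gives, uniformly in $P$ and for large $N$,
\[
N\E_{k-1}\big[\tilde ae^{C\omega|Pw|^2}ww^\top\big]\preceq K+CN\E_{k-1}\big[(e^{C\omega|Pw|^2}-1)ww^\top\big]\preceq K'.
\]
Hence $\E_{k-1}[\Psi(U_k)\mathbf 1_{\mathcal B_k}]\le\Psi(V)+\omega\tr(FK')$.

On the other hand, $f'(y)=\omega e^{\omega y}\mathbf 1(y>0)$ satisfies $f'(-V-\eps)\succeq\omega(F-P)$. Since $-U_{k-1}=-V+K'/N$, Klein's inequality gives
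\[
\Psi(U_{k-1})\ge\Psi(V)+\omega\tr((F-P)K').
\]
As $\omega\tr(PK')\le C\omega r/N\le1$ for large $N$, we conclude that
\[
\E_{k-1}[\Psi(U_k)\mathbf 1_{\mathcal B_k}]\le\Psi(U_{k-1})+1\qquad\text{on }\mathcal A_k .
\]
The event $\Omega=\bigcap_k(\mathcal A_k\cap\mathcal B_k)$ holds w.h.p.\ by Lemma \ref{lem:stage1} and a union bound. Iterating the last display gives $\E[\Psi(U_N)\mathbf 1_\Omega]\le N$. If $U_N$ has an eigenvalue below $-2\eps$, then $\Psi(U_N)\ge e^{\omega\eps}-1\gg N$. Markov's inequality completes the proof.
\end{proof}

\section{Deterministic equivalents for one layer}\label{sec:layer}

Keep the pairs $(a_i,w_i)$, and suppose that $a_1$ converges in law to a non-zero variable $a$ with law $\mu$. Let $\Sigma\succeq0$ be deterministic, with $\|\Sigma\|\le C$ and with ESD converging to a law $\rho$ that is not concentrated at $0$. For fixed $z$ with $\im z>0$, put
\[
y_i=\Sigma^{1/2}w_i,\qquad S=\sum_ia_iy_iy_i^\top,\qquad G=G(z)=(z-S)^{-1},
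\]
and let $G_i$ be the resolvent with the $i$-th term removed. We use the classical leave-one-out method \cite{BS}. A rank-one correction like the one in Lemma \ref{lem:iso} appears for Gaussian designs in \cite{LM}.

If $\sigma$ is $y_i^\top G_iy_i$ or $\tr\Sigma G$, or an expectation or limit of these, then $\im\sigma\le0$ and $\im(z\sigma)\le0$. It follows that
\begin{equation}\label{eq:denominator}
|1-x\sigma|\ge\im z/|z|\qquad\text{for all }x\ge0 .
\end{equation}
This bounds all the denominators below away from zero.

\subsection{The bulk}

\begin{lemma}\label{lem:bulk}
Suppose that $\delta_N\to0$. Then $\tr\Sigma G(z)\to\mathsf s(z)$ in probability, where $\mathsf s$ is analytic on the upper half-plane. Near infinity, $s=\mathsf s(z)$ is the power series in $1/z$ determined by
\begin{equation}\label{eq:system}
s=\int\frac{\lambda\,\mathrm d\rho(\lambda)}{z-\kappa\lambda},\qquad\kappa=\E\frac a{1-as}.
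\end{equation}
The ESD of $S$ converges weakly in probability to $\rho'=\rho\boxtimes\mu\boxtimes\MP$, and near infinity
\begin{equation}\label{eq:subordination}
T_{\rho'}(z)=\kappa s=T_\mu(1/s)=T_\rho(z/\kappa).
\end{equation}
\end{lemma}
\begin{proof}
Let $A$ be deterministic with bounded norm. Since $G-G_i$ has rank at most one, $|\tr(G-G_i)A|\le C/N$. The Efron--Stein inequality then gives $\operatorname{Var}\tr GA=\mathcal O(1/N)$. Put $s_N=\E\tr\Sigma G$ and $\kappa_N=\E[a_1/(1-a_1s_N)]$. The identity $zG-I=GS$, the Sherman--Morrison formula and \eqref{eq:var} give
\[
z\,\E\tr GA-\tr A=\E\frac{a_1\,y_1^\top AG_1y_1}{1-a_1y_1^\top G_1y_1}=\kappa_N\E\tr(G\Sigma A)+o(1).
\]
As $\im\kappa_N\le0$, we may take $A=(z-\kappa_N\Sigma)^{-1}\Sigma$. This shows that every limit point of $s_N$ solves \eqref{eq:system}. For large $\im z$ such a point is small. By the implicit function theorem the small solution is unique and analytic in $1/z$. Vitali's theorem extends the convergence to the upper half-plane.

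Taking $A=I$ gives $\tr G\to(1+\kappa s)/z$. Since $\E\tr S\le C$, the ESD converges to a probability measure $\rho'$. It has compact support, because its Stieltjes transform is a real power series near infinity, and it satisfies \eqref{eq:subordination}. Inverting the latter gives
\begin{equation}\label{eq:inverse}
T_{\rho'}^{-1}(t)=t\,T_\mu^{-1}(t)\,T_\rho^{-1}(t).
\end{equation}
The $S$-transform of $\rho$ is $(1+t)/(tT_\rho^{-1}(t))$ and that of $\MP$ is $1/(1+t)$, so \eqref{eq:inverse} identifies $\rho'$.
\end{proof}

\subsection{Individual directions}
We now specialise to one layer with a Lipschitz activation $\varphi$ and bias variable $b$. Fix $q>0$, and define $h=\sqrt qZ+b$, $q'=\E\varphi(h)^2$ and $\psi,d,a$ as in the introduction. Let $u$ satisfy \eqref{eq:u}, and put
\[
h_i=\sqrt{qN}\sprod{w_i}u+b_i,\qquad d_i=\varphi'(h_i),\qquad a_i=d_i^2,\qquad\psi_i=\varphi(h_i)/\sqrt{q'} .
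\]
Let $W$ have rows $w_i$, and set
\[
D=\mathrm{diag}(d_i),\qquad \Sigma'=DW\Sigma W^\top D,\qquad u'=N^{-1/2}(\psi_i)_{i\le N},\qquad v=\Sigma^{1/2}u.
\]
The matrices $\Sigma'$ and $S$ have the same eigenvalues. Define $\kappa,\alpha,\beta,\gamma$ by \eqref{eq:system} and \eqref{eq:abc} with $s=\mathsf s(z)$, and let
\[
\Xi(z)=z-\kappa\Sigma-\kappa\gamma\,vv^\top .
\]

\begin{lemma}\label{lem:iso}
Under Assumption \ref{ass:weights}, $\|\Xi(z)^{-1}\|=\mathcal O(1)$. For deterministic unit vectors $e,e'$, in probability,
\begin{gather*}
e^\top\big(G(z)-\Xi(z)^{-1}\big)e'\to0,\\
u'^\top\Sigma'(z-\Sigma')^{-1}u'-\alpha-\kappa\beta\,v^\top\Xi(z)^{-1}v\to0 .
\end{gather*}
\end{lemma}
\begin{proof}
In the definitions of $\psi$ and $\psi_i$, first replace $\varphi/\sqrt{q'}$ by an arbitrary bounded continuous function. We add one coordinate to each row:
\[
\hat y_i=(d_iy_i,\ \psi_i/\sqrt N)\in\bR^{N+1},\qquad\hat G=\Big(z-\sum_i\hat y_i\hat y_i^\top\Big)^{-1}.
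\]
Let $\hat G_i$ omit the $i$-th term, so that \eqref{eq:denominator} also applies to $\hat y_i^\top\hat G_i\hat y_i$. By \eqref{eq:var}, uniformly over unit vectors $e\in\bC^{N+1}$,
\begin{equation}\label{eq:yhat}
\E|e^\top\hat y_1|^2\le C/N,\qquad\E|e^\top\hat y_1|^4=o(1/N).
\end{equation}
We have $\hat G-\hat G_i=\hat G_i\hat y_i\hat y_i^\top\hat G_i/(1-\hat y_i^\top\hat G_i\hat y_i)$. The first bound in \eqref{eq:yhat} thus gives $\|\E\hat G-\E\hat G_1\|\to0$. The second, with the Efron--Stein inequality, gives $\operatorname{Var}(e^\top\hat Ge')\to0$. Next,
\begin{equation}\label{eq:hatG}
z\,\E\hat G-I=N\,\E\frac{\hat G_1\hat y_1\hat y_1^\top}{1-\hat y_1^\top\hat G_1\hat y_1}.
\end{equation}
The upper left $N\times N$ block of $\hat G_1$ differs from $G_1$ by a matrix of rank at most one and bounded norm. Fix $\eps>0$ and condition on the rows $i\geq2$. By Corollary \ref{cor:conc}, outside an event of probability $\mathcal O(N^{-2})$,
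\[
|\hat y_1^\top\hat G_1\hat y_1-a_1s|\le\bar a\,|\tr\Sigma G_1-s|+\eps .
\]
Replace the denominator in \eqref{eq:hatG} by $1-a_1s$. By \eqref{eq:yhat}, and H\"older's inequality on the exceptional event, the error has norm at most $C\E|\tr\Sigma G_1-s|+C\eps+o(1)$. Lemma \ref{lem:bulk} therefore gives
\[
(\E\hat G)(z-\hat K)=I+o(1),\qquad\hat K=N\,\E\frac{\hat y_1\hat y_1^\top}{1-a_1s}.
\]
Since $\im\hat K\preceq0$, we have $\|(z-\hat K)^{-1}\|\le1/\im z$. Hence $e^\top(\hat G-(z-\hat K)^{-1})e'\to0$ in probability. By Lemma \ref{lem:direction},
\[
z-\hat K=\begin{pmatrix}\Xi(z)&-\varsigma v\\-\varsigma v^\top&z-\E\psi^2-\alpha\end{pmatrix}+o(1),\qquad \varsigma=\E\frac{\psi dZ}{1-as},\quad \varsigma^2=\kappa\beta .
\]
The choice $\psi=0$ proves the bound on $\Xi(z)^{-1}$ and the first limit.

For general bounded $\psi$, Schur's formula shows that the last diagonal entries of $\hat G$ and $(z-\hat K)^{-1}$ are the reciprocals of
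\[
z-|u'|^2-u'^\top\Sigma'(z-\Sigma')^{-1}u'\quad\text{and}\quad z-\E\psi^2-\alpha-\kappa\beta\,v^\top\Xi(z)^{-1}v+o(1).
\]
Both expressions are bounded, so their difference tends to zero in probability. As $|u'|^2\to\E\psi^2$, the second limit follows.

For the original $\psi$, we have $\E\psi_1^4\le C(1+\delta_NN\|u\|_\infty^2)\le C$ and $\|\Sigma'(z-\Sigma')^{-1}\|\le1+|z|/\im z$. We may therefore truncate $\psi$ and let the truncation level tend to infinity after $N$.
\end{proof}

\section{Applications to feed-forward networks}\label{sec:applications}

We now iterate the one-layer results. Lemmas \ref{lem:forward} and \ref{lem:edge} below are proved in Section \ref{sec:aux}. The first one controls the forward pass.

\begin{lemma}\label{lem:forward}
Let $\bx$ be deterministic with $|\bx|^2/N\to q>0$. Let $H_1,\dots,H_N$ be independent copies of $\sprod w\bx+b$, where $b$ is a fixed sub-Gaussian variable independent of $w$.
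\begin{enumerate}
\item[(a)] If $\xi$ and $\bx$ satisfy the hypotheses of Theorem \ref{thm:moments}, then $H_1\to h=\sqrt qZ+b$ in law. Moreover, $\frac1N\sum_if(H_i)\to\E f(h)$ in probability for every polynomially bounded, almost everywhere continuous $f$.
\item[(b)] Under Assumption \ref{ass:weights}, if $\frac1N\sum_je^{c[\bx]_j^2}\le C$, then w.h.p.\ $\frac1N\sum_ie^{c'H_i^2}\le C'$, where $c',C'>0$ depend only on $c$, $C$ and the law of $b$.
\end{enumerate}
\end{lemma}

\subsection{Moments of the limiting distribution}\label{sec:moments}

\begin{proof}[Proof of Theorem \ref{thm:moments}]
Apply Lemma \ref{lem:forward}(a) layer by layer. In probability, $|\bx_\ell|^2/N\to q_\ell$, all empirical moments of $\bx_\ell$ converge, and $\tr D_\ell^{2k}\to\E a_\ell^k$.

Suppose that the ESD of $\Sigma_{\ell-1}$ converges to $\rho_{\ell-1}$, and that $\rho_{\ell-1}$ has finite moments and positive mean. This holds for $\ell=1$, with $\rho_0$ the point mass at $1$. Condition on the earlier layers, so that $\Sigma_\ell$ has the same eigenvalues as the matrix $S$ built from $\Sigma=\Sigma_{\ell-1}$. Replace $\Sigma$ by $\min(\Sigma,R)$ and each coefficient $a_i$ by $\min(a_i,R)$. This changes $S$ by a matrix whose rank is w.h.p.\ at most $CN/R$. By Lemma \ref{lem:bulk}, the ESD of the truncated matrix converges to $\rho_{\ell-1}^R\boxtimes\mu_\ell^R\boxtimes\MP$, where the superscript denotes the image under $\min(\cdot,R)$. The operation $\boxtimes$ is continuous for the Kolmogorov distance \cite{BV}. Letting $R\to\infty$ and using the rank inequality, we find that the ESD of $\Sigma_\ell$ converges to $\rho_\ell$.

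By \eqref{eq:system} and \eqref{eq:subordination}, each moment of the truncated limit is a fixed polynomial in the moments of $\rho_{\ell-1}^R$ and $\mu_\ell^R$. All of these converge as $R\to\infty$. Hence $\rho_\ell$ has finite moments, given by the same polynomials, and \eqref{eq:inverse} holds for it as an identity of formal series. Since $T_{\rho_0}^{-1}(t)=(1+t)/t$, we get $T_{\rho_L}^{-1}=z_L$. In other words, $t=T_{\rho_L}(z)$ solves $t=z^{-1}\cdot t\,z_L(t)$. Lagrange inversion gives the formula in \eqref{eq:moments}.

To pass from weak convergence to convergence of moments, it suffices to show that $\tr\Sigma_L^k$ is bounded in probability for every $k$. By H\"older's inequality for Schatten norms, this follows from the same property of $\tr D_\ell^{2n}$ and $\tr(W_\ell W_\ell^\top)^n$ for all $n$. The former was shown above. For the latter, expand the expectation over closed walks in the complete bipartite graph. A walk with $m$ distinct edges contributes only if it uses each of them at least twice. Its weight is then $\mathcal O(N^{-m})$, and it visits at most $m+1$ vertices. Thus $\E\tr(W_\ell W_\ell^\top)^n=\mathcal O(1)$.
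\end{proof}

\subsection{Extreme singular values}\label{sec:extreme}
From now on the activations are Lipschitz. Put $E_0=1$ and $\bar t_0=\infty$. We need \eqref{eq:subordination} on the whole half-line above the edge.

\begin{lemma}\label{lem:edge}
We have $E_\ell=\max\operatorname{supp}\rho_\ell$, and $t_\ell(z)=T_{\rho_\ell}(z)$ for $z>E_\ell$. If $\ell\ge1$, $z>E_\ell$ and $t=t_\ell(z)$, then $\zeta=z/\kappa_\ell(t)$ satisfies $\zeta>E_{\ell-1}$ and $t_{\ell-1}(\zeta)=t$. Moreover, the function $\mathsf s$ associated with $(\rho_{\ell-1},\mu_\ell)$ satisfies $\mathsf s(z+i\eta)\to s_\ell(t)$ as $\eta\downarrow0$.
\end{lemma}

By induction, each $\tau_\ell$ is meromorphic near $[0,\bar t_\ell)$ and vanishes at $0$. The denominators in \eqref{eq:recursion} thus equal $1$ at $t=0$ and have isolated zeros. Since $t_\ell$ is continuous and decreases strictly to $0$, the regular points form an open set with discrete complement in $(E_\ell,\infty)$. The function $n_\ell(t_\ell(z))$ is locally constant on this set, and vanishes for large $z$.

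\begin{proof}[Proof of Theorem \ref{thm:main} under Assumption \ref{ass:weights}]
The hypotheses of Theorem \ref{thm:moments} hold. Let $u_\ell=\bx_\ell/\sqrt{Nq_\ell}$. By Lemma \ref{lem:forward} and the Lipschitz property, each $u_\ell$ satisfies \eqref{eq:u} in probability. We prove the following by induction on $\ell$, for every $z>E_\ell$ that is regular at depth $\ell$, with $t=t_\ell(z)$:
\begin{enumerate}
\item[(A)] w.h.p., $\Sigma_\ell$ has exactly $n_\ell(t)$ eigenvalues above $z$;
\item[(B)] $u_\ell^\top\Sigma_\ell(z-\Sigma_\ell)^{-1}u_\ell\to\tau_\ell(t)$ in probability.
\end{enumerate}
Both are immediate for $\ell=0$, where $t=1/(z-1)$. Applying (A) at points on either side of $z$, and at one large point, shows that w.h.p.
\begin{equation}\label{eq:gap}
\|(z-\Sigma_\ell)^{-1}\|\le C,\qquad\|\Sigma_\ell\|\le C .
\end{equation}

Assume (A) and (B) at depth $\ell-1$, and fix a regular $z>E_\ell$. Write $s,\kappa,\alpha,\beta,\gamma$ for the coefficients of layer $\ell$ at $t$. By Lemma \ref{lem:edge}, $\zeta=z/\kappa$ is regular at depth $\ell-1$, with the same $t$. Condition on the earlier layers and use the notation of Section \ref{sec:layer} with $\Sigma=\Sigma_{\ell-1}$ and $u=u_{\ell-1}$, so that $\Sigma'=\Sigma_\ell$ and $u'=u_\ell$.

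\smallskip
\emph{Step 1: the deterministic count.} The matrix $\zeta-\Sigma$ has bounded inverse and $n_{\ell-1}(t)$ negative eigenvalues, and $v^\top(\zeta-\Sigma)^{-1}v\to\tau_{\ell-1}$. Consider
\[
\Xi=\kappa\,(\zeta-\Sigma-\gamma vv^\top).
\]
Since $\gamma\tau_{\ell-1}\ne1$, the Sherman--Morrison formula gives
\begin{equation}\label{eq:Xi}
\|\Xi^{-1}\|\le C,\qquad\kappa\,v^\top\Xi^{-1}v\to\frac{\tau_{\ell-1}}{1-\gamma\tau_{\ell-1}} .
\end{equation}
By interlacing, the rank-one term changes the number of negative eigenvalues by $0$ or by $\sgn\gamma$. The second case occurs exactly when $\det(\Xi/\kappa)/\det(\zeta-\Sigma)=1-\gamma v^\top(\zeta-\Sigma)^{-1}v$ is negative. For large $N$, $\Xi$ therefore has exactly $n=n_\ell(t)$ negative eigenvalues.

\smallskip
\emph{Step 2: at most $n$ eigenvalues.} In this step we may assume $\Sigma\succ0$. Indeed, adding $1/N$ to $\Sigma$ can only increase the eigenvalues of $\Sigma'$, and changes $\Xi$ by $o(1)$. Fix $\eta>0$ and put
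\[
Q=\Sigma^{-1/2}(|\Xi|+\eta)\Sigma^{-1/2},\qquad|\Xi|=(\Xi^2)^{1/2}.
\]
The matrices $|\Xi|$ and $|z-\kappa\Sigma|$ differ by a matrix of bounded rank, so
\[
\tr Q^{-1}=\tr\Sigma(|\Xi|+\eta)^{-1}\to\int\frac{\lambda\,\mathrm d\rho_{\ell-1}(\lambda)}{z-\kappa\lambda+\eta}<\frac{T_{\rho_{\ell-1}}(\zeta)}\kappa=s .
\]
Thus Proposition \ref{prop:key} applies for all small $\eps$. By Lemma \ref{lem:direction}, its matrix $K$ satisfies $\Sigma^{1/2}K\Sigma^{1/2}=z-\Xi+o(1)$. Conjugating its conclusion by $\Sigma^{1/2}$ gives, w.h.p.,
\[
S\preceq z+2\eta+(|\Xi|-\Xi).
\]
The last term has rank $n$, so at most $n$ eigenvalues of $\Sigma_\ell$ exceed $z+2\eta$. This holds for all regular $z$ and all $\eta>0$. Applying it at a slightly smaller regular point with the same count, we find that w.h.p.\ at most $n$ eigenvalues exceed $z$.

\smallskip
\emph{Step 3: at least $n$ eigenvalues.} Let the columns of $O\in\bR^{N\times n}$ be orthonormal eigenvectors for the negative eigenvalues of $\Xi$. Since $\|\Xi\|\le C$, we have $O^\top\Xi^{-1}O\preceq-c$. By Lemma \ref{lem:edge} and \eqref{eq:Xi}, $\|\Xi(z+i\eta)^{-1}-\Xi^{-1}\|\to0$ as $\eta\downarrow0$, uniformly in large $N$. For small fixed $\eta$, Lemma \ref{lem:iso} then shows that w.h.p.
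\[
O^\top(z-S)\big((z-S)^2+\eta^2\big)^{-1}O=\re O^\top G(z+i\eta)O\prec0 .
\]
Hence $z-S$ has at least $n$ negative eigenvalues. This proves (A).

\smallskip
\emph{Step 4: the recursion.} We now have \eqref{eq:gap} at depth $\ell$. Replacing $z$ by $z+i\eta$ therefore changes the left-hand side of (B) by $\mathcal O(\eta)$ w.h.p. Apply Lemma \ref{lem:iso} at $z+i\eta$, let $N\to\infty$ and then $\eta\downarrow0$. By \eqref{eq:Xi}, the limit is $\alpha+\beta\tau_{\ell-1}/(1-\gamma\tau_{\ell-1})=\tau_\ell$. This proves (B) and closes the induction.

\smallskip
Finally, (A) shows that the $j$-th eigenvalue of $\Sigma_L$ is w.h.p.\ at most any regular $z>\lambda_{j,L}$, and larger than any regular $z$ with $n_L(t_L(z))\ge j$. By Theorem \ref{thm:moments} and Lemma \ref{lem:edge}, it is also w.h.p.\ larger than any $z<E_L$. It therefore converges to $\lambda_{j,L}$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:none}]
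It suffices to show that $\gamma_\ell\le0$ for every $\ell$, since then $n_L\le0$. Write $a_\ell/(1-a_\ell s)=f(h_\ell)$. In case (i), $f(y)+f(-y)$ is constant for $y\ne0$. The symmetry $(Z,b_\ell)\mapsto(-Z,-b_\ell)$ then gives $\gamma_\ell=0$. In case (ii), $\E[Z^2-1\,|\,h_\ell]$ is a positive multiple of $h_\ell^2-\E h_\ell^2$. This has non-positive covariance with $f(h_\ell)$, which is a non-increasing function of $h_\ell^2$.
\end{proof}

\subsection{Critical networks}\label{sec:critical}

\begin{proof}[Proof of Theorem \ref{thm:critical}]
Criticality and $\E\psi^2=1$ give $\Gamma=\E[a(Z^2-1)]$. The Cauchy--Schwarz inequality gives $\Lambda\ge\chi_\parallel^2=1$. As $t\downarrow0$ we have $s(t)=t+\mathcal O(t^2)$, and so
\begin{gather*}
\kappa=1+\E[a^2]\,t+\mathcal O(t^2),\qquad\alpha=\Lambda t+\mathcal O(t^2),\\
\beta=1+\mathcal O(t),\qquad\gamma=\Gamma+\mathcal O(t).
\end{gather*}
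Since $\kappa$ is increasing, $z_L(t)=(1+t)\kappa(t)^L/t$ is exponentially large in $L$ outside any fixed neighbourhood of $0$. Inside a small one, $\log\kappa(t)$ lies between $(1-\eps)\E[a^2]t$ and $(1+\eps)\E[a^2]t$. As $\min_{t>0}e^{xt}/t=ex$, attained at $t=1/x$, we get $E_L\sim e\,\E[a^2]L$.

Fix $y>0$ and take regular points $z\sim L^2/y^2$, which exceed $E_L$ for large $L$. We have $tz_L(t)\to1$ uniformly for $t=\mathcal O(L^{-2})$, so $t=t_L(z)\sim y^2/L^2$. In particular $\gamma>0$. Thus $n_L(t)$ is the number of sign changes in the sequence
\[
\Delta_\ell=\prod_{k=1}^{\ell}(1-\gamma\tau_{k-1}),\qquad 0\le\ell\le L.
\]
By \eqref{eq:recursion},
\[
\Delta_0=1,\qquad\Delta_1=1-\gamma t,\qquad\Delta_{\ell+1}=(1+\beta-\alpha\gamma)\Delta_\ell-\beta\Delta_{\ell-1}.
\]
Define $\vartheta\in(0,\pi)$ by
\[
2\cos\vartheta=\frac{1+\beta-\alpha\gamma}{\sqrt\beta}=2-\Lambda\Gamma t+\mathcal O(t^2).
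\]
Then $\beta^{-\ell/2}\Delta_\ell=\cos\ell\vartheta+x\sin\ell\vartheta$, where $x\sin\vartheta=\beta^{-1/2}\Delta_1-\cos\vartheta=\mathcal O(t)$. Hence $L\vartheta\to y\sqrt{\Lambda\Gamma}$ and $x\to0$. If $y\sqrt{\Lambda\Gamma}$ is not a zero of the cosine, it follows that for large $L$,
\[
n_L(t)=\#\big\{j\ge1:\ (j-\tfrac12)\pi<y\sqrt{\Lambda\Gamma}\big\}.
\]
By Theorem \ref{thm:main}, $n_L(t_L(z))$ is non-increasing over regular $z$. Therefore $\lambda_{j,L}/L^2\to\Lambda\Gamma/((j-\frac12)\pi)^2$.
\end{proof}

\begin{example}
Take the shifted ReLU $\varphi(y)=(y-1)_+/\sqrt{\bP(Z>1)}$, one of the activations studied in \cite{Price}. Let $q_0=\E[(Z-1)^2\,|\,Z>1]\approx0.475$ and $b\sim\mathcal N(0,1-q_0)$. Then $h$ is a standard Gaussian, $q_1=q_0$ and $\chi_\perp=1$. Gaussian integration by parts gives $\chi_\parallel=\E(\varphi\varphi')'(h)=1$. Finally $\Gamma=q_0\,\E[h^2-1\,|\,h>1]>0$. The limit of $\|\bJ_L\|$ thus grows linearly in $L$. For the critical unshifted ReLU without biases, it grows like $\sqrt L$ by Corollary \ref{cor:none}.
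\end{example}

\section{Sparse and heavy-tailed weights}

\subsection{Admissible weights}\label{sec:admissible}
We complete the proof of Theorem \ref{thm:main}. In case (a), $N\E[\xi^2e^{\theta\xi^2}]=\E[X^2e^{\theta X^2/(Np_N)}]$, so Assumption \ref{ass:weights} holds with $\theta=cNp_N$ for small $c$.

In case (b) we use a coupling. Choose $\eps=\eps_N\to0$ so slowly that $\eps^2N\to\infty$ and $\E[X^4;|X|>\eps\sqrt N]\le\eps^5$. Let $\mathcal E$ be the union of $\{|X|>\eps\sqrt N\}$ and an independent event of probability $\eps/N^2$. Then
\[
\eps/N^2\le\bP(\mathcal E)\le2\eps/N^2,\qquad\E[X^2\,|\,\mathcal E]\le\eps^2N+1 .
\]
Let $X'=X$ off $\mathcal E$. On $\mathcal E$, let $X'=\E[X|\mathcal E]\pm\operatorname{Var}(X|\mathcal E)^{1/2}$, with an independent fair sign. Then $X'$ has mean $0$, variance $1$ and bounded fourth moment, and $|X'|\le2\eps\sqrt N$. For $\xi=X'/\sqrt N$ and $\theta=\eps^{-1}\log N$,
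\[
N\E[\xi^2e^{\theta\xi^2}]\le1+\theta e^{4\eps^2\theta}\,\E X'^4/N=1+o(1),
\]
so Assumption \ref{ass:weights} holds. The networks built from $X$ and $X'$ coincide with probability at least $1-2L\eps$, and case (b) follows.

\subsection{Below the threshold}\label{sec:sharp}

\begin{proof}[Proof of Theorem \ref{thm:sharp}]
Condition on the first $L-1$ layers, and let $\Sigma=\min(\Sigma_{L-1},1)$. By Theorem \ref{thm:moments}, $\tr\Sigma\to c_1>0$. Choose $c_2>0$ such that $(\varphi_L')^2>c_2$ on some interval. If $w_i$ are the rows of $W_L$, then
\[
\|\bJ_L\|^2\ge\max_i\,[\Sigma_L]_{ii}\ge\max_i\,[D_L]_{ii}^2\,w_i^\top\Sigma w_i ,
\]
and the $N$ variables on the right are i.i.d.

Fix $R>1$ and let $\mathcal E$ be the event that the first of them exceeds $Rc_1c_2/2$. Let $\tilde\bP$ be the law under which the Bernoulli variables of the first row have parameter $Rp_N$, with everything else unchanged. Under $\tilde\bP$, the row $w_1/\sqrt R$ follows \eqref{eq:sparse} with parameter $Rp_N$. By \eqref{eq:var} and Lemma \ref{lem:forward}(a), $w_1^\top\Sigma w_1\to Rc_1$ in probability and $[\bh_L]_1\to\sqrt{Rq_{L-1}}Z+b_L$ in law. Hence $\liminf\tilde\bP(\mathcal E)>0$. By the Cauchy--Schwarz inequality,
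\[
\tilde\bP(\mathcal E)^2\le\bP(\mathcal E)\,\E\Big(\frac{\mathrm d\tilde\bP}{\mathrm d\bP}\Big)^2=\bP(\mathcal E)\Big(1+\frac{(R-1)^2p_N}{1-p_N}\Big)^N=\bP(\mathcal E)\,N^{o(1)} .
\]
Thus $N\bP(\mathcal E)\to\infty$, and w.h.p.\ $\|\bJ_L\|^2>Rc_1c_2/2$. As $R$ is arbitrary, the theorem follows.
\end{proof}

\section{Proofs of auxiliary results}\label{sec:aux}

\subsection{The forward pass}

\begin{proof}[Proof of Lemma \ref{lem:forward}]
(a) For $k\ge3$, the $k$-th cumulant of $\sprod w\bx$ is bounded in absolute value by $C_k\E|\xi|^k\sum_j|[\bx]_j|^k=o(1)$. Its mean is zero and its variance tends to $q$. Hence $H_1\to h$ in law, with all moments bounded. As $h$ has a density, $\E f(H_1)\to\E f(h)$. Since $\E|f(H_1)|^2\le C$, Chebyshev's inequality gives the claim.

(b) The first inequality in \eqref{eq:M}, with $\eps=1/2$, gives for $y^2\le c\theta$
\[
\E e^{y\sprod w\bx}\le\exp\Big(\frac{y^2}N\sum_j[\bx]_j^2\,e^{c[\bx]_j^2/2}\Big)\le e^{C_1y^2}.
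\]
By Chernoff's bound, there are $c_2,C_2>0$ such that $\bP(|H_1|>x)\le C_2e^{-c_2x^2}$ whenever $0\le x^2\le c_2\theta$. Since $\theta\gg\log N$, w.h.p.\ no $H_i^2$ exceeds $c_2\theta$. The variables $\exp(\frac{c_2}4\min(H_i^2,c_2\theta))$ have bounded second moments, and we conclude by Chebyshev's inequality.
\end{proof}

\subsection{The edge of the limiting distribution}

\begin{proof}[Proof of Lemma \ref{lem:edge}]
Let $e_\ell=\max\operatorname{supp}\rho_\ell$, and regard $T_\ell=T_{\rho_\ell}$ as a function from $(0,\infty)$ to $(0,\infty]$. It is finite above $e_\ell$ and infinite below $e_\ell$. We show by induction that
\begin{enumerate}
\item[(i)] if $z>e_\ell$ and $t=T_\ell(z)$, then $t<\bar t_\ell$ and $z=z_\ell(t)$;
\item[(ii)] $T_\ell(z_\ell(t))\le t$ for all $0<t<\bar t_\ell$.
\end{enumerate}
Both are clear for $\ell=0$. For $\ell\ge1$, the system \eqref{eq:system} reads
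\[
s=\sum_{k\ge1}m_{k,\ell-1}\,z^{-k}\kappa^{k-1},\qquad\kappa=\sum_{k\ge1}\E[a_\ell^k]\,s^{k-1}.
\]
Substituting the second equation in the first gives $s=\Theta_z(s)$, where $\Theta_z(s)$ is a series in $1/z$ and $s$ with non-negative coefficients. The power series solution is the coefficientwise increasing limit of the iterates of $\Theta_z$ started at $0$. In particular, $s$ and $\kappa$ have non-negative coefficients in $1/z$. By Tonelli's theorem, the identities \eqref{eq:subordination},
\[
T_\ell(z)=\sum_{k\ge1}\E[a_\ell^k]s^k=\sum_{k\ge1}m_{k,\ell-1}(\kappa/z)^k,
\]
hold in $(0,\infty]$ for every $z>0$.

If $z>e_\ell$, these sums are finite, so $s\le1/\bar a_\ell$ and $z/\kappa\ge e_{\ell-1}$. Both inequalities are strict, because $s$ and $\kappa/z$ are strictly decreasing on $(e_\ell,\infty)$. With $t=T_\ell(z)$, we deduce that $s=s_\ell(t)$, $\kappa=\kappa_\ell(t)$ and $T_{\ell-1}(z/\kappa)=t$. The induction hypothesis gives $t<\bar t_{\ell-1}$ and $z/\kappa=z_{\ell-1}(t)$, and (i) follows. The series for $s$ also converges for complex $|z|>e_\ell$, and it agrees there with $\mathsf s$ on the upper half-plane by the identity theorem. Hence $\mathsf s(z+i\eta)\to s_\ell(t)$.

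For (ii), take $z=z_\ell(t)$. By the induction hypothesis,
\[
\Theta_z(s_\ell(t))=\frac{T_{\ell-1}(z_{\ell-1}(t))}{\kappa_\ell(t)}\le\frac t{\kappa_\ell(t)}=s_\ell(t).
\]
Since $\Theta_z$ is increasing, its iterates from $0$ stay below $s_\ell(t)$. Thus $s\le s_\ell(t)$ and $T_\ell(z)\le t$.

By (i), $E_\ell\le e_\ell$. By (ii), $z_\ell(t)\ge e_\ell$ for all $t$, so $E_\ell=e_\ell$. For $z>E_\ell$, (i) shows that $T_\ell(z)$ solves $z_\ell(t)=z$, and (ii) shows that it is the smallest solution. The assertions about $\zeta$ were obtained in the proof of (i).
\end{proof}

\end{document}
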